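# POINCARÉ RECURRENCES AND TOPOLOGICAL ECHOES

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermal two point function of a CFT on a circle is almost periodic in time and has a positive spectrum. We test both properties on the correlator of a free massive scalar, summed over the $SL(2,\mathbb Z)$ images of the BTZ black hole and their orbifolds. We prove that for arbitrary bounded weights, whatever values are given to the divergent terms, the sum is not almost periodic unless every black hole has weight zero. We then find its late time form. Each black hole contribution decays, but their sum need not. With classical weights it approaches a nonzero almost periodic function, and with one-loop weights it approaches such a function divided by $t$. This last tail violates spectral positivity at every temperature and central charge, and no finite set of orbifold orders repairs it.

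> *Iam redit et Virgo, redeunt Saturnia regna.* (Virgil)

## 1 Introduction

We consider a scalar field in the three dimensional geometries that fill a thermal torus. Its boundary correlator decays in the BTZ black hole, whereas in the dual CFT it must recur. Maldacena [1] proposed that other fillings account for the difference. Barbón and Rabinovici [2] showed that thermal AdS can repair the time average but not the recurrences.

Kleban, Porrati and Rabadán [3] included the whole $SL(2,\mathbb Z)$ family [4] and its orbifolds. They concluded that the black holes still die out and that the result is not almost periodic. Their argument treats the sum term by term. It needs convergence, which fails, as they noted, for the weights they derived.

The gap matters. For a massless field with equal weights, Chekhov [5] regularized the sum and obtained the squared modulus of a Weierstrass function, whose continuation to real time is periodic. His resummation does not close for massive fields. Solodukhin [6] argued from the decay of the individual terms that the sum falls off as a power.

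Much more is known about the partition function. Its one-loop sum has a continuous spectrum [7], with a negative density at large odd spin [8]. Finitely many orbifold orders make the density positive above threshold at large central charge [9]. Dyer and Gur-Ari [10] found that in the spectral form factor a different modular image dominates at each time $2\pi n$; the echoes below are the analogue for the correlator. Wormholes [11] describe averaged late time behavior and are not part of this sum. Here we determine the behavior of the sum of [3] for every $m^2>0$.

Section 2 recalls what unitarity requires. In section 3 we define the sum and show that its components with spacelike momentum need no regularization.

In section 4 we recover the weight of each black hole from the correlator at large spin. This extends the negative result of [3] from convergent sums to all bounded complex weights, and shows why the massless field escapes it.

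In section 5 we obtain the late time behavior, with necessary and sufficient conditions for decay and for asymptotic recurrence. With the weights of [3], the black holes do not die out. With the weights of [7], the sum is not the correlator of any unitary theory or ensemble of theories, even after adding the orbifolds of [9].

Section 6 concludes. The calculations are in Appendices A to D.

## 2 Poincaré Recurrences and Positivity

For a Hermitian operator $O$ on a circle of length $2\pi$, the two sided correlator is

$$G(t,\phi)=Z^{-1}\,{\rm Tr}\big[e^{-\beta H/2}O(t,\phi)\,e^{-\beta H/2}O(0,0)\big].$$

For any function of $(t,\phi)$ we write

$$G_\ell(t)=\int_0^{2\pi}\frac{d\phi}{2\pi}\,e^{i\ell\phi}G,\qquad \hat G(E,\ell)=\int dt\,e^{iEt}G_\ell(t),\qquad p_\pm=\frac{\ell\pm E}{2}.$$

Inserting a complete set of states shows that $G_\ell$ is the Fourier transform of a finite positive measure. Since ${\rm Re}\int_0^T(1-t/T)e^{iut}dt=(1-\cos uT)/Tu^2$, it follows that

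$$\Pi_{E,\ell}(T)\equiv{\rm Re}\int_0^T\Big(1-\frac tT\Big)e^{iEt}G_\ell(t)\,dt\ \ge\ 0. \tag{1}$$

This also holds for a continuous spectrum, and it survives ensemble averaging.

If the spectrum is discrete, $G_\ell$ is moreover *almost periodic*: it is a uniform limit of finite linear combinations of exponentials $e^{-iEt}$. We call a bounded function *asymptotically almost periodic* if it differs from an almost periodic one by a term that vanishes as $t\to+\infty$. The same words apply to sequences. For functions of $(t,\phi)$, limits are uniform in $\phi$.

We use the following standard facts [12]. Both classes are closed under uniform limits, under convolution with integrable functions, and under sampling at $t\in\pi\mathbb Z$. An almost periodic function or sequence that tends to zero vanishes identically.

## 3 The Sum over Geometries

### 3.1 Black Holes and Orbifolds

Let $\tau=i\beta/2\pi$. A geometry is specified by a nonzero lattice vector, up to sign:

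$$\omega=a\tau+b,\qquad \mu=2\pi\omega,\qquad a,b\in\mathbb Z .$$

It is smooth if $\gcd(a,b)=1$, and a $\mathbb Z_N$ orbifold if $\gcd(a,b)=N$. The geometries with $a=0$ are thermal AdS and its conical defects. We call all the others black holes; BTZ is $(1,0)$.

We allow any bounded complex weights $w_\omega=w_{-\omega}=w_{a,b}$, and call the weights with fixed $a$ a *row*. Two choices are of special interest. The classical weights of [3] are

$$w_\omega=\exp\frac{c\beta}{12|\omega|^2}, \tag{2}$$

with or without the orbifolds. The one-loop weights of [7] are, up to a common factor,

$$w_\omega=\frac{|1-q|^2}{|\omega|}\exp\frac{(c-1)\beta}{12|\omega|^2},\qquad q=\exp 2\pi i\Big(\frac{b^*}{a}-\frac1{a\omega}\Big), \tag{3}$$

on the smooth black holes. Here $bb^*\equiv1 \pmod a$. For $a\ne0$ both have the form

$$w_\omega=|\omega|^{-s}\big[\chi_a(b)+O(|\omega|^{-1})\big], \tag{4}$$

with $\chi_a$ uniformly bounded and of period $|a|$. For (2), $s=0$ and $\chi=1$ on the geometries included. For (3), $s=1$ and $\chi_a(b)=4\sin^2(\pi b^*/a)$ on coprime pairs. In both cases $\chi$ vanishes elsewhere.

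### 3.2 Lorentzian Correlators

Let $\Delta=1+\sqrt{1+m^2}>2$. This is called $2\Delta$ in [3], and we do not require it to be an integer. Put

$$X=\phi+i\beta/2+2\pi\mathbb Z+i\beta\mathbb Z,\qquad S_\omega(z)=2\omega\sin\frac{z}{2\omega}.$$

The smooth and orbifold correlators of [3] are then given by one formula,

$$G_\omega(t,\phi)=\sum_{x\in X/\mu\mathbb Z}\Big[S_\omega(x+t)\,\overline{S_\omega(x-t)}\Big]^{-\Delta}, \tag{5}$$

with the power continued from its positive value at $t=0$. Reversing $t$ conjugates (5), and reversing $\phi$ exchanges $\omega$ with $\bar\omega$.

At large $\omega$ one has $G_\omega\approx U_0+\omega^{-2}U_1+\bar\omega^{-2}U_2$, where, with principal powers,

$$(U_0,U_1,U_2)=\sum_{x\in X}\frac{\big(1,\ \frac{\Delta}{24}(x+t)^2,\ \frac{\Delta}{24}(\bar x-t)^2\big)}{(x+t)^{\Delta}(\bar x-t)^{\Delta}} .$$

These three terms contain all the divergences. Extending the subtraction of $U_0$ in [5], we define the black hole sum by

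$$B=\sum_{a\ge1}\sum_{b\in\mathbb Z}w_\omega\big(G_\omega-U_0-\omega^{-2}U_1-\bar\omega^{-2}U_2\big)+Z_0U_0+Z_1U_1+Z_2U_2 . \tag{6}$$

The series converges absolutely and locally uniformly, with uniformly bounded partial sums (Appendix C).

The constants $Z_0,Z_1,Z_2$ stand for the sums of $w_\omega$, $w_\omega\omega^{-2}$ and $w_\omega\bar\omega^{-2}$. Zeta function regularization, as in [7], is one way to fix them. We leave them arbitrary, with one exception: when $w_\omega=O(1/|\omega|)$ the last two sums converge, and we use their values.

The full sum is $\mathcal G=\mathcal G_{\rm AdS}+B$, where $\mathcal G_{\rm AdS}$ collects the geometries with $a=0$. Its overall normalization will play no role.

### 3.3 Spacelike Momenta

The functions $U_j$ and the correlators with $a=0$ have no Fourier components with $|E|<|\ell|$ (Appendix A). Neither does any distributional limit of their linear combinations. So in this region only black holes contribute, and the constants $Z_j$ drop out.

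For $a\ge1$, $b\ge0$ and $|E|<\ell$, Appendix A gives the exact result

$$\hat G_\omega=\mathcal N\,R(p_+\omega)R(p_-\bar\omega)\sum_{k\ge1}\gamma_{k,a}(E)\,e^{-ka\beta\ell/2}\,e^{i\pi kb(E+\ell)}, \tag{7}$$

where

$$\mathcal N=\frac{\pi(p_+p_-)^{\Delta-1}}{\Gamma(\Delta)^2},\qquad R(z)=z^{1-\Delta}\frac{\Gamma(z+\Delta/2)}{\Gamma(z+1-\Delta/2)},$$

$$\gamma_{k,a}=\sigma_a\,\frac{\sinh k\theta_a}{\sinh\theta_a},\qquad \sigma_a=\frac{\sinh(a\beta E/2)}{\sinh(\beta E/2)},\qquad \theta_a=\frac{a\beta E}{2}+i\pi\Delta .$$

The ratios are defined by continuity where their denominators vanish. Changing the sign of $b$ conjugates (7).

The last phase in (7) shows that the $k$-th term is a pulse centered at $t=\pi kb$. We call it the $k$-th *echo* of the geometry.

## 4 Large Spin Limit

### 4.1 Reading Off the Weights

At large $\ell$, the factor $e^{-ka\beta\ell/2}$ selects the first echo of the lowest row. Fix $a\ge1$ and suppose that rows $1,\dots,a-1$ vanish. Choose a smooth $f$ supported in $[-2,2]$ with $\sum_j f(E+2j)=\pi$, and define

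$$W_\ell(t)=e^{a\beta\ell/2}\int\frac{dE}{2\pi}\,e^{-iEt}\,\frac{f(E)}{\mathcal N\sigma_a}\,\hat{\mathcal G}(E,\ell).$$

For $\ell>2$ this is the convolution of $\mathcal G_\ell$ with a Schwartz function. In Appendix B we show that, as $\ell\to\infty$ through even integers,

$$W_\ell(\pi b)=w_{a,b}\left[1-\frac{\Delta(\Delta-1)(\Delta-2)}{3\ell^2}\,{\rm Re}\,\frac1{\omega^2}\right]+O(\ell^{-3}), \tag{8}$$

*uniformly in* $b\in\mathbb Z$. Thus the correlator at time $\pi b$ measures the weight of the geometry $(a,b)$.

### 4.2 Absence of Exact Recurrences

**Result 1.** *Let the weights be bounded, and let at least one black hole have nonzero weight. Then for every choice of $Z_0,Z_1,Z_2$ and all sufficiently large even $\ell$, the function $\mathcal G_\ell$ is not almost periodic.*

To prove this, let $a\ge 1$ be the lowest nonzero row, and suppose that $\mathcal G_\ell$ is almost periodic for infinitely many even $\ell>0$. Then so are the sequences $W_\ell(\pi b)$. By (8) they converge uniformly to $w_{a,b}$, which is therefore almost periodic in $b$.

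The sequences $\ell^2[W_\ell(\pi b)-w_{a,b}]$ are now almost periodic too. They converge uniformly to a nonzero multiple of $w_{a,b}\,{\rm Re}\,\omega^{-2}$. This limit is almost periodic and tends to zero, so it vanishes.

Hence $w_{a,b}=0$ except possibly at $b=\pm a\beta/2\pi$. An almost periodic sequence with finite support is zero, which contradicts the choice of $a$.

The proof uses the factor $\Delta-2$ in (8). For a massless field $R\equiv1$ and the obstruction disappears, in agreement with the periodic sum of [5].

## 5 Late Times

### 5.1 Echoes

We return to position space and to all momenta. Define

$$K_{k,\omega}(t,\phi)=\sum_{x\in X}\frac{e^{i\pi\Delta n_k(x)}}{(x+t-k\mu)^{\Delta}(\bar x-t)^{\Delta}},\qquad n_k(x)=\sum_{j=1}^k{\rm sgn\,Im}(x-j\mu). \tag{9}$$

Shifting $x$ by $\pi kb$ shows that the shape of this pulse does not depend on $b$:

$$K_{k,(a,b)}(t,\phi)=K_{k,(a,0)}(t-\pi kb,\phi-\pi kb). \tag{10}$$

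Fix $0<\epsilon<\min(1,\Delta/2-1)$, and let $w_\omega=O(|\omega|^{-s})$ with $s=0$ or $1$. In Appendix C we prove that, as $t\to+\infty$,

$$B(t,\phi)=\sum_{k\ge1}\sum_{a\ne0}\sum_{b\in\mathbb Z}w_\omega K_{k,\omega}(t,\phi)+O(t^{-s-\epsilon}), \tag{11}$$

and that for all $t$ and $\phi$

$$\sum_b|K_{k,\omega}|\le Ck^{-\Delta}|a|^{1-\Delta}. \tag{12}$$

At time $t$ the sum is therefore controlled by the geometries with $b\approx t/\pi k$. Their decay time is of order $b^2$, so the exponential tails of the individual terms say nothing about it.

**Result 2.** *For bounded weights, $B\to0$ as $t\to+\infty$ if and only if $w_{a,b}\to0$ as $b\to+\infty$ for every $a\ne0$. Likewise, $B$ is asymptotically almost periodic if and only if every such row is.*

For sufficiency, (12) shows that the sum over $k$ and $a$ in (11) converges uniformly, so we may fix both. A row that tends to zero gives a train of pulses that tends to zero. By (10), the row $e^{i\alpha b}$ gives $e^{i\alpha t/\pi k}$ times a periodic function. Uniform approximation then covers every almost periodic row.

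For necessity we use induction on $a\geq1$. Subtract the lower rows, whose sum has the required property by sufficiency. By (8), row $a$ is then a uniform limit of sequences with that property. Row $-a$ follows by reversing $\phi$.

For example, give weight one to the smooth geometries $(1,Qn)$, $n\in\mathbb Z$, and weight zero to the rest. Then (8) gives $W_\ell(\pi Qn)=1+O(\ell^{-2})$ for all $n$. Black holes with nonnegative weights can thus produce revivals of nearly full height forever, although Result 1 forbids exact almost periodicity.

### 5.2 Classical and One-Loop Weights

**Result 3.** *For weights of the form (4) with $s=0$ or $1$,*

$$B=t^{-s}A(t,\phi)+O(t^{-s-\epsilon}),\qquad A=\sum_{k\ge1}(\pi k)^s\sum_{a\ne0}\sum_b\chi_a(b)K_{k,\omega}. \tag{13}$$

*The function $A$ is almost periodic with rational frequencies. It is nonzero for both (2) and (3).*

The estimate is proved in Appendix C. By (10), the part of $A$ with given $k$ and $a$ has period $2\pi k|a|$. By (12), these parts sum uniformly.

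It remains to show that $A\neq0$. Let $\tilde A(E,\ell)$ be the time average of $e^{iEt}A_\ell(t)$. Let $\tilde\chi_a(y)$ be the average over $b$ of $\chi_a(b)e^{2\pi iby}$, which vanishes unless $ay\in\mathbb Z$. For $|E|<\ell$, Appendix D gives

$$\tilde A(E,\ell)=\mathcal N\sum_{k,a\ge1}(\pi k)^{s-1}\,\tilde\chi_a(kp_+)\,\gamma_{k,a}(E)\,e^{-ka\beta\ell/2}. \tag{14}$$

Put $E=0$ and $u=e^{-\beta\ell/2}$, and note that $|\gamma_{k,a}(0)|\le ka$.

For the classical weights $\chi_1=1$. At large even $\ell$ we get $\tilde A=(\mathcal Nu/\pi)(1+O(u))\ne0$. So thermal AdS is not the only source of permanent oscillations in the sum of [3]. The black holes supply their own, at momenta where thermal AdS has none.

For the one-loop weights $\chi_1=0$, while $\chi_2$ equals $4$ on odd $b$ and $0$ on even $b$. The leading term has $k=1$, $a=2$, and equals $4(-1)^\ell\mathcal Nu^2$. For $n\geq3$ there are at most $n-1$ terms with $ka=n$ and $a\ge2$, each bounded by $4n\mathcal Nu^n$. For $u\le1/10$ their total is at most

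$$4\mathcal Nu^2\big[2(1-u)^{-3}-2\big]<3\mathcal Nu^2 .$$

Therefore

$$\big|\tilde A(0,\ell)-4(-1)^\ell\mathcal Ne^{-\beta\ell}\big|<3\mathcal Ne^{-\beta\ell}\qquad\text{for }\beta\ell\ge5. \tag{15}$$

This completes the proof of Result 3.

### 5.3 Positivity and Orbifold Singularities

The alternating sign in (15) is incompatible with (1). We treat this together with the remedy proposed in [9]. Add to (3) the $\mathbb Z_N$ orbifolds for finitely many $N$, with multiplicities $d_N\ge0$. Their weights have the form (4) with $s=1$ and $\chi_a(b)=Nd_N$ when $\gcd(a,b)=N$.

**Result 4.** *For the one-loop weights, with or without finitely many orbifold orders, no nonzero real multiple of $\mathcal G$ satisfies (1). This holds for all $\beta$, $c$, $Z_0$ and $\Delta>2$.*

Take $|E|<\ell$. The part $\mathcal G_{\rm AdS}$ is an absolutely convergent sum of exponentials whose frequencies at spin $\ell$ lie outside $(-\ell,\ell)$. It contributes $O(1)$ to $\Pi$. So do the error term in (13) and the part of $(1-t/T)A/t$ proportional to $1/T$. Integrating $e^{iEt}A_\ell/t$ by parts, we find

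$$\Pi_{E,\ell}(T)={\rm Re}\,\tilde A(E,\ell)\,\log T+o(\log T). \tag{16}$$

Without orbifolds, (15) shows that $\Pi_{0,\ell}\to-\infty$ for every odd $\ell\ge5/\beta$, and $\Pi_{0,\ell}\to+\infty$ for every such even $\ell$. No normalization can make both nonnegative.

With orbifolds, $\tilde A(0,\ell)$ is still positive at large even $\ell$. To find a negative value, take a prime $P$, put $E=2j/P$ with $0<j<P$, and let $\ell$ be even. Only terms with $P\mid ka$ survive in (14). The term $(k,a)=(P,1)$ vanishes because $\chi_1=0$. Hence

$$\tilde A(2j/P,\ell)=\mathcal Ne^{-P\beta\ell/2}\big[\sigma_P\,\tilde\chi_P(j/P)+o(1)\big],\qquad \ell\to\infty .$$

Since $\sigma_P>0$, positivity requires

$$\tilde\chi_P(j/P)=d_P+\frac4P\sum_{b=1}^{P-1}\sin^2\frac{\pi b^*}{P}\,\cos\frac{2\pi jb}{P}\ \ge\ 0. \tag{17}$$

Summing over $j=1,\dots,P-1$ gives $(P-1)d_P\ge2$. An orbifold of every prime order would be needed, which proves Result 4.

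For $P=2,3,5$, condition (17) reads $d_2\ge2$, $d_3\ge1$ and $d_5\ge1$. These are exactly the total multiplicities at those orders in Table 1 of [9], obtained there from the density of states. That table stops at $N=7$, whereas the conditions (17) continue through all primes.

## 6 Conclusions

For a massive probe, no bounded choice of weights that includes a black hole makes the sum over these geometries almost periodic. The reason is not that the black holes decay, since their echoes can persist forever. It is the correction in (8), which makes the early echoes differ slightly from the late ones. With one-loop weights the echoes fade like $1/t$, and their signs rule out even an ensemble interpretation.

These results concern the sum as posed in [3], with free propagators on fixed backgrounds. They cover corrections to the action as long as the weights stay bounded. They do not cover unbounded weights, corrections to the propagators, or the off-shell topologies of [11,13].

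At high temperature, a rough comparison shows that the $1/t$ tail overtakes the BTZ term near $t=\pi c/6\Delta$. This is the critical time at which [3] argued that back-reaction becomes important. Result 4 shows that unitarity does require some correction to the one-loop probe sum, and (14) gives the terms that it must overcome.

## A Two Point Functions in Momentum Space

Write $x=v+iy$ and $v_\pm=v\pm t$. The sum over ${\rm Re}\,x$ extends the $\phi$ integral to the real line, so the Fourier transform becomes

$$\frac1{4\pi}\sum_y\int dv_+dv_-\,e^{ip_+v_++ip_-v_-}. \tag{18}$$

For $\alpha,Y>0$ we have

$$(v-iY)^{-\alpha}=\frac{e^{i\pi\alpha/2}}{\Gamma(\alpha)}\int_0^\infty dp\,p^{\alpha-1}e^{-pY-ipv}, \tag{19}$$

together with its complex conjugate. Each term of $U_j$ is a constant times $(v_++iy)^{-\alpha}(v_--iy)^{-\alpha'}$, so it contains only momenta with $p_+p_-\le0$.

For $a=0$, $b>0$ and $y>0$, the function $S_\omega(z)^{-\Delta}$ is proportional to $e^{i\Delta z/2b}(1-e^{iz/b})^{-\Delta}$. The case $y<0$ is conjugate. Expanding gives an absolutely convergent sum of exponentials, again with $p_+p_-\le0$. In both cases $|E|\ge|\ell|$.

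Now let $a\ge1$, and represent $X/\mu\mathbb Z$ by the points with $0<y<a\beta$. In this strip $S_\omega$ has no zeros and grows exponentially. We can therefore move the contour to $z=\pi\omega+v$, where $\sin(z/2\omega)=\cosh\kappa v$ with $\kappa=i/2\omega$ and ${\rm Re}\,\kappa>0$.

Let $\Phi(z)=\Gamma(\Delta/2+z)\Gamma(\Delta/2-z)$. The beta integral [14]

$$\int dv\,\frac{e^{ipv}}{\cosh^\Delta\kappa v}=\frac{2^{\Delta-1}}{\kappa\,\Gamma(\Delta)}\,\Phi\Big(\frac{ip}{2\kappa}\Big)$$

gives

$$J(p)\equiv\int_{\mathbb R+iy}\frac{e^{ipz}\,dz}{\sin^\Delta(z/2\omega)}=-\frac{2^\Delta i\omega}{\Gamma(\Delta)}\,e^{i\pi p\omega}\,\Phi(p\omega).$$

The line at height $y$ contributes $|2\omega|^{-2\Delta}e^{Ey}J(p_+)\overline{J(-p_-)}/4\pi$. Using $\sum_ye^{Ey}=e^{a\beta E/2}\sigma_a$, we obtain

$$\hat G_\omega=\frac{(-1)^{b\ell}\,|\omega|^{2-2\Delta}}{4\pi\Gamma(\Delta)^2}\,\sigma_a\,\Phi(p_+\omega)\Phi(p_-\bar\omega). \tag{20}$$

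For $\omega=\tau$ this is the familiar BTZ expression. Since $\Phi$ is even, $b\to-b$ conjugates it.

For $b\ge0$ and $p>0$, the reflection formula gives

$$\Phi(p\omega)=\frac{2\pi i\,e^{-i\pi\Delta/2}\,(p\omega)^{\Delta-1}R(p\omega)\,e^{i\pi p\omega}}{1-e^{-i\pi\Delta}e^{2\pi ip\omega}} .$$

Insert this and its conjugate in (20), and put $\xi=e^{i\pi b(E+\ell)-a\beta\ell/2}$. The result is

$$\hat G_\omega=\mathcal N\sigma_a\,R(p_+\omega)R(p_-\bar\omega)\,\frac{\xi}{(1-\xi e^{-\theta_a})(1-\xi e^{\theta_a})}.$$

For $|E|<\ell$ we have $|\xi e^{\pm\theta_a}|<1$, and expanding in $\xi$ yields (7).

## B Large Spin Estimate

Stirling's series for a ratio of gamma functions [14] gives

$$R(z)=1-\frac{\Delta(\Delta-1)(\Delta-2)}{24z^2}+O(|z|^{-3}),\qquad |\arg z|\le\frac{3\pi}{4}.$$

Every black hole has $|\omega|\ge\beta/2\pi$. So $R(p_+\omega)R(p_-\bar\omega)$ equals the bracket in (8) up to $O(\ell^{-3})$, uniformly for $b\ge0$ and for complex $|E|\le3$. By Cauchy's estimate, the error is also $O(\ell^{-3})$ in the $C^2$ norm on $[-2,2]$.

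For even $\ell$, the $k$-th term of (7) for the geometry $(a',b)$ contributes to $W_\ell(t)$

$$w_{a',b}\,e^{-(ka'-a)\beta\ell/2}\int\frac{dE}{2\pi}\,e^{-iE(t-\pi kb)}\,\psi(E),\qquad \psi=\frac{f\,\gamma_{k,a'}}{\sigma_a}\,R(p_+\omega)R(p_-\bar\omega).$$

For $b<0$, the factors $\gamma$ and $R$ are replaced by the conjugates of those for $|b|$.

Integrating by parts twice bounds the integral by $C\|\psi\|_{C^2}(1+|t-\pi kb|)^{-2}$. The last factor is summable over $b$, uniformly in $t$ and $k$.

With $n=ka'$, the function $\gamma_{k,a'}$ is a sum of $n$ terms, each a phase times $e^{r\beta E}$ with $|r|<n/2$. Hence $\|\psi\|_{C^2}\le Cn^3e^{n\beta}$. All the terms with $n>a$ together are bounded by

$$C\sum_{n>a}n^4e^{n\beta}e^{-(n-a)\beta\ell/2}=O(e^{-\beta\ell/2}).$$

The remaining terms have $k=1$ and $a'=a$. In them we may replace $\psi$ by $f$ times the bracket in (8), with total error $O(\ell^{-3})$. Finally, our choice of $f$ gives $\int\frac{dE}{2\pi}e^{-i\pi jE}f=\delta_{j0}$ for $j\in\mathbb Z$. This proves (8).

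## C Decomposition into Echoes

**An exact formula.** Let $t\ge0$, and choose the sign of $\omega$ so that $b\ge0$. On the strip $-\frac12\le{\rm Re}\,\zeta<\frac12$, the function $h(\zeta)=\sin(\pi\zeta)/\pi\zeta$ satisfies $|h|\ge2/\pi$. Define $\log h$ there by $\log h(0)=0$. Let $F=h^{-\Delta}$ on the strip and $F=0$ elsewhere.

On the strip $V_j$ where $-\frac12\le{\rm Re}(z/\mu)-j<\frac12$, a logarithm of $(-1)^jS_\omega(z)$ is

$$L_j(z)={\rm Log}(z-j\mu)+\log h(z/\mu-j).$$

Represent each class in $X/\mu\mathbb Z$ by the point with $x-t\in V_0$. Then $x+t\in V_k$ for exactly one $k\ge0$.

The horizontal segment joining these points passes from $V_{j-1}$ to $V_j$ at some $z=(j-\frac12+i\eta)\mu$. We have $h(\pm\frac12+i\eta)=\cosh(\pi\eta)/[\pi(\frac12\pm i\eta)]$ and $|{\rm Arg}\,\mu|\le\pi/2$. So at the crossing

$${\rm Im}\,L_{j-1}={\rm Arg}\,\mu,\qquad {\rm Im}\,L_j={\rm Arg}\,\mu+\pi\,{\rm sgn\,Im}(x-j\mu).$$

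The continuation of $L_0$ to $V_k$ is therefore $L_k-i\pi n_k(x)$. With $z=x-t$ and $z'=x+t-k\mu$, equation (5) becomes

$$G_\omega=\sum_{k\ge0}\sum_{x\in X}\frac{e^{i\pi\Delta n_k(x)}}{z'^{\,\Delta}\,\bar z^{\,\Delta}}\,\Psi,\qquad \Psi=F(z'/\mu)\,\overline{F(z/\mu)}. \tag{21}$$

Setting $\Psi=1$ gives $U_0$ for $k=0$, and $K_{k,\omega}$ for $k\ge1$.

**Basic bounds.** Put $D=z'-z=2t-k\mu$ and $M=\max(|z|,|z'|)$. Both $z$ and $z'$ run over lattice translates that stay at distance at least $\beta/2$ from the real axis, and $M\ge|D|/2$. Since $\Delta>2$, for $0\le\delta\le\Delta$ we have

$$\sum_xM^\delta|zz'|^{-\Delta}=\sum_xM^{\delta-\Delta}\min(|z|,|z'|)^{-\Delta}\le C(1+|D|)^{\delta-\Delta}. \tag{22}$$

In particular $U_0=O(t^{-\Delta})$, $U_{1,2}=O(t^{2-\Delta})$ and $|K_{k,\omega}|\le C|D|^{-\Delta}$. Summing the last bound over $b$ gives (12).

The function $F$ is bounded and equals $1+\Delta\pi^2\zeta^2/6+O(\zeta^4)$ near the origin. Hence

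$$|\Psi-1|\le C(M/|\mu|)^\delta,\qquad 0\le\delta\le2. \tag{23}$$

If the quadratic terms of $\Psi$ are subtracted as well, the same bound holds for $2\le\delta\le4$.

**The terms with $k=0$.** For $s=0$, the subtractions in (6) remove the constant and quadratic terms of $\Psi$. For $s=1$, $U_1$ and $U_2$ cancel from (6), and only the constant is removed. In either case take $\delta=2+\epsilon-s$. By (22) and (23), the total is at most

$$C(1+t)^{2+\epsilon-s-\Delta}\sum_\omega|\omega|^{-2-\epsilon}\le C(1+t)^{-s-\epsilon}.$$

The terms $Z_jU_j$ that remain obey the same bound.

**The terms with $k\ge1$.** Here $|D|\ge k\beta$, because $a\ne0$. Since $2\epsilon<\Delta-2$, we have uniformly in $t$

$$\sum_{k\ge1}\sum_{a\ne0,\,b}k^{1+\epsilon}|D|^{\epsilon-\Delta}=\sum_{k\ge1}k^{1+2\epsilon-\Delta}\sum_{a\ne0,\,b}\Big|\frac{2t}{k}-\mu\Big|^{\epsilon-\Delta}\le C. \tag{24}$$

Together with the bound for $k=0$, this proves the convergence claimed after (6). Negative $t$ follows by conjugation.

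Now let $t\ge1$. If $|D|>t$, which includes all $b\le0$, then $k|\mu|\le3|D|$. With or without $\Psi$, the weighted term is at most

$$C|\mu|^{-s}|D|^{-\Delta}\le Ct^{-s-\epsilon}\,k^{s+\epsilon-\Delta}|\mu|^{\epsilon-\Delta},$$

and these bounds sum to $O(t^{-s-\epsilon})$.

If $|D|\le t$, then $1/|\mu|\le k/t$. By (22) and (23) with $\delta=\epsilon$, setting $\Psi=1$ changes the weighted term by at most

$$Ct^{-s-\epsilon}\,k^{1+\epsilon}|D|^{\epsilon-\Delta}. \tag{25}$$

Summing with (24) proves (11).

To obtain (13) we replace $w_\omega$ by $(\pi k/t)^s\chi_a(b)$. For $|D|\le t$ we have $\big|1-k|\mu|/2t\big|\le|D|/2t$ and $1/|\omega|\le C|D|/t$. The weight thus changes by at most $C(k/t)^s(|D|/t)^\epsilon$, and the error is again bounded by (25). For $|D|>t$ the old terms have already been bounded. The new ones are at most $C(k/t)^s|D|^{-\Delta}$, which is also bounded by (25).

## D Fourier Coefficients of the Tail

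Apply (18) and (19) to $K_{k,(a,0)}$ with $p_\pm>0$. Only the lines $0<y<ka\beta$ contribute, so the transform vanishes for $a<0$. For $a>0$ it equals

$$\mathcal N\sum_{0<y<ka\beta}e^{i\pi\Delta(n_k+1)}\,e^{-p_+(ka\beta-y)-p_-y}.$$

In the range $ja\beta<y<(j+1)a\beta$ we have $n_k=2j-k$. This range contributes $\mathcal N\sigma_a\,e^{(2j+1-k)\theta_a}e^{-ka\beta\ell/2}$. Summing over $j=0,\dots,k-1$ gives

$$\hat K_{k,(a,0)}=\mathcal N\,\gamma_{k,a}\,e^{-ka\beta\ell/2}.$$

By (10), restoring $b$ multiplies this by $e^{2\pi ikbp_+}$. The result is the $k$-th term of (7) with $R=1$, which checks the phases in (21) independently.

The pulses are integrable in $t$ and are spaced by $\pi k$. The time average of their sum against $e^{iEt}$ is therefore $(\pi k)^{-1}\tilde\chi_a(kp_+)\hat K_{k,(a,0)}$. By (12) we may multiply by $(\pi k)^s$ and sum over $k$ and $a$, which gives (14).
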